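\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fF}{f^{\mathrm F}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Hydrodynamic limit of almost-fermionic anyons}
\author{Claude}
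\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ planar fermions that interact only through attached magnetic fluxes, a model for extended anyons close to fermionic statistics. In a semiclassical limit with large total flux, we derive the compressible Euler equations with pressure $\pi\rho^2$ from the many-body Schr\"odinger dynamics. No ergodicity hypothesis is made, the convergence comes with a rate, and the flux radius may be $N^{-\eta}$ for any $0<\eta<1/2$. As a by-product, the Thomas--Fermi asymptotics of the ground state energy is extended from $\eta<1/4$ to $\eta<1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Free fermions at zero temperature do not form a fluid: a shear flow deforms the Fermi surface, and nothing restores its shape. According to a prediction going back to \cite{Lau,FHL,CWWH,WZ}, this changes when a small magnetic flux is attached to each particle, turning the fermions into anyons. Although no interaction potential is present, the gas should behave as a compressible inviscid fluid, with sound speed $1/\sqrt2$ times the Fermi velocity near the fermionic point. The prediction rests on the average-field and random phase approximations. To our knowledge, no effective evolution equation has been derived rigorously for anyons near fermionic statistics.

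We prove a nonlinear version of this prediction for extended anyons. Our starting point is an idea that Jougla and Leopold \cite{JL} used for the classical limit of the Pauli--Fierz model. One runs a Gr\"onwall argument on the variance of the \emph{kinetic} momentum around the classical velocity, which the magnetic force does not increase. For anyons this removes a force that diverges in the limit. However, the Pauli principle now prevents the variance from being small, and the Gr\"onwall argument does not close by itself. We close it by using the diverging force a second time, to show that the stress is isotropic.

\medskip
\noindent\textbf{Euler equations.} The macroscopic state is a density $\rho_t\ge0$ with a velocity field $u_t$ on $\R^2$, evolving by
\begin{equation}\label{euler}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tu+(u\cdot\nabla)u+2\pi\nabla\rho=0 .
\end{equation}
The pressure is $\pi\rho^2$. To $(\rho,u)$ we associate the local Fermi sea
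\begin{equation}\label{sea}
\fF(x,v)=\one(\phi(x,v)<0),\qquad \phi(x,v)=\tfrac12|v-u(x)|^2-2\pi\rho(x).
\end{equation}
Velocity integrals are taken with respect to $\dd'v=(2\pi)^{-2}\dd v$, and $\iint$ denotes integration against $\dd x\,\dd'v$. Integrating $\fF$ in $v$ against $1$, $v$, $v\otimes v$ and $\phi$ gives $\rho$, $\rho u$, $\rho u\otimes u+\pi\rho^2I$ and $-\pi\rho^2$, respectively.

\medskip
\noindent\textbf{Anyon Hamiltonian.} Fix a radial function $0\le\chi\in C_c^\infty(\R^2)$ with $\int\chi=1$, supported in the unit disc. For $0<R\le1$ let
\[
\chi_R=R^{-2}\chi(\cdot/R),\qquad K_R=\frac{x^\perp}{|x|^2}*\chi_R,\qquad (a,b)^\perp=(-b,a).
\]
The field $K_R$ is smooth and odd, $\operatorname{curl}K_R=2\pi\chi_R$, and $|\nabla K_R(x)|\le C(R+|x|)^{-2}$. We set $\hbar=N^{-1/2}$ and work on the space $\mathfrak H$ of antisymmetric functions in $L^2(\R^{2N})$. For $\beta\ge0$, the kinetic momenta and the Hamiltonian are
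\begin{equation}\label{ham}
P_j=-i\hbar\nabla_j+A_j,\qquad A_j(X)=\frac\beta N\sum_{k\ne j}K_R(x_j-x_k),\qquad H=\frac12\sum_{j=1}^NP_j^2 ,
\end{equation}
where $X=(x_1,\dots,x_N)$. The statistics parameter differs from its fermionic value by $\beta N^{-1/2}$. All derivatives of the $A_j$ are bounded, so $H$ is self-adjoint on $\mathfrak H\cap H^2$ with form domain $\mathfrak H\cap H^1$. The state at time $t$ is $\Psi_t=e^{-itH/\hbar}\Psi_0$.

\section{Main results}

Three microscopic lengths are present: the interparticle distance $\hbar$, the flux radius $R$, and the cyclotron radius, which is of order $\beta^{-1}$. Define
\begin{equation}\label{small}
\tau=\Big(\frac{(1+\beta)\hbar}R\Big)^{1/3},\qquad \eps=\frac1\beta+\beta R^{1/2}+\tau(\log N)^{1/2}.
\end{equation}
We study the regime $\eps\to0$. It contains
\begin{equation}\label{range}
R=N^{-\eta},\qquad\beta=N^{\gamma},\qquad 0<\eta<\tfrac12,\qquad 0<\gamma<\min\{\tfrac\eta2,\tfrac12-\eta\}.
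\end{equation}

\begin{assumption}[Euler solution]\label{ass}
The pair $(\rho,u)$ solves \eqref{euler} on $[0,T]\times\R^2$ and is smooth, with all derivatives of order $\ge0$ bounded. Moreover, $\rho\ge0$ has compact support and $\int\rho_t=1$.
\end{assumption}

Such a solution exists for some $T>0$ whenever $\sqrt{\rho_0},u_0\in C_c^\infty$ and $\int\rho_0=1$. Indeed, \eqref{euler} is symmetric hyperbolic in the variables $(\sqrt{8\pi\rho},u)$, see \cite{Kato,MUK}.

We compare a normalized $\Psi\in\mathfrak H\cap H^1$ with $(\rho,u)$ by means of
\begin{equation}\label{B}
\cB(\Psi;\rho,u)=\frac12\big\|(P_1-u(x_1))\Psi\big\|^2-2\pi\ps{\Psi}{\rho(x_1)\Psi}+\pi\int\rho^2 .
\end{equation}
This quantity tends to zero if the density, current and energy per particle of $\Psi$ converge to $\rho$, $\rho u$ and $\int(\frac12\rho|u|^2+\pi\rho^2)$. Such states exist.

\begin{proposition}[Initial data]\label{prop:data}
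Let $\rho_0\ge0$ be Lipschitz and compactly supported with $\int\rho_0=1$, and let $u_0\in W^{1,\infty}$. For small $\tau$ there is a Slater determinant $\Psi_0\in H^1$ with $\cB(\Psi_0;\rho_0,u_0)\le C\tau$, all of whose particles lie within distance $2\tau$ of $\supp\rho_0$.
\end{proposition}

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ with the following property. Under Assumption \ref{ass} there are $C,\eps_0>0$, depending only on $\chi$, $T$ and $(\rho,u)$, such that for $\eps\le\eps_0$, $b\in[0,1]$ and every normalized $\Psi_0\in\mathfrak H\cap H^1$ with $\cB(\Psi_0;\rho_0,u_0)\le b$,
\[
\sup_{0\le t\le T}|\cB(\Psi_t;\rho_t,u_t)|\le C(b+\eps^c).
\]
\end{theorem}

The theorem yields convergence of observables. We call
$q(x,v)=q_0(x)+q_1(x)\cdot v+v\cdot q_2(x)v$ a \emph{quadratic symbol} if its coefficients are real and belong to $W^{1,\infty}$. We then write
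\[
\langle q\rangle_\Psi=\Re\Big[\ps\Psi{q_0(x_1)\Psi}+\ps\Psi{q_1(x_1)\cdot P_1\Psi}+\ps{P_1\Psi}{q_2(x_1)P_1\Psi}\Big].
\]

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, let $q$ be a quadratic symbol, $a\in W^{1,\infty}(\R^2)$ and $\xi\in\R^2$. Then, for $0\le t\le T$,
\[
\Big|\langle q\rangle_{\Psi_t}-\iint q\fF_t\Big|+\Big|\ps{\Psi_t}{a(x_1)e^{i\xi\cdot P_1}\Psi_t}-\iint a(x)e^{i\xi\cdot v}\fF_t\Big|\le C_{q,a,\xi}\,(b+\eps^c)^{1/2}.
\]
\end{corollary}

Thus the density, current and stress tensor converge to $\rho$, $\rho u$ and $\rho u\otimes u+\pi\rho^2I$, and the distribution of the kinetic momentum remains a local Fermi sea. The static part of the proof needs only $\tau\to0$ and gives the following.

\begin{theorem}\label{thm:static}
Let $V\ge0$ be locally Lipschitz with $V(x)\to\infty$ as $|x|\to\infty$. Let $E_N$ be the bottom of the spectrum of $H+\sum_jV(x_j)$ on $\mathfrak H$, and let
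$E^{\rm TF}=\min\{\int(\pi\rho^2+V\rho):\rho\ge0,\ \int\rho=1\}$. Then $|E_N/N-E^{\rm TF}|\le C\tau$ for small $\tau$.
\end{theorem}

\begin{remark}
For fixed $\beta$, Theorem \ref{thm:static} covers all radii $R\gg N^{-1/2}$. Our results do not cover ideal anyons ($R=0$) or a fixed statistics parameter. We do not claim that the restriction $\beta R^{1/2}\to0$ is optimal. The word ``fluid'' refers only to \eqref{euler}; we prove nothing about long-range order.
\end{remark}

\noindent\textbf{Comparison with the literature.}
The closest earlier work is that of Girardot and Rougerie \cite{GR}. For fixed $\beta$ and $R=N^{-\eta}$ with $\eta<1/4$, they prove the Thomas--Fermi energy asymptotics for this model and describe its ground states. They do not study the dynamics. For almost-\emph{bosonic} anyons with bounded total flux, the static problem is treated in \cite{LR,Vis,ALG}. The Chern--Simons--Schr\"odinger dynamics was derived in \cite{GL} for logarithmically small radii and in \cite{GP} for exponentially small ones. These works concern a condensate, for which the limit is a one-body quantum equation.

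Nachtergaele and Yau \cite{NY} derived the Euler equations for interacting fermions under unproved assumptions, among them an ergodicity hypothesis. Unconditional derivations are known for cold Bose gases, where the pressure is absent \cite{GoP} or comes from a pair potential \cite{CSWZ}. In Theorem \ref{thm:main} the pressure is the degeneracy pressure, and its isotropy is produced by the dynamics.

Besides the idea from \cite{JL}, we use several known tools. The functional \eqref{B} is a modulated energy in the sense of \cite{Bre}; see \cite{BV} for kinetic limits to gas dynamics and \cite{FLLS} for energies relative to a Fermi sea. Our corrector is a perturbed test function \cite{Ev}, quantized with magnetic translations as in \cite{MP}. The idea of transferring the Pauli principle to random classical configurations appears in \cite{GR}. We implement it with the local Fourier expansions of \cite{DGM}, for which the exclusion is exact.

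\section{Proof of the main results}

\noindent\textbf{Notation.}
We write $x_{jk}=x_j-x_k$, $\langle v\rangle=(1+|v|^2)^{1/2}$ and $w=v-u(x)$. The traceless symmetric part of $\nabla u$ is denoted by $S$. The parameter $\tau$ is always small, so that $\hbar\le R$. Constants $C$ do not depend on $N,\beta,R$, or on an auxiliary parameter $M\in[1,\eps^{-1}]$. We write $a\lesssim b$ or $a=O_M(b)$ if $|a|\le CM^mb$ for some universal exponent $m$. For small $\eps$ we have $M\le N$, $R\le\eps^4$ and $\hbar/R\le\eps^3$.

\subsection{Strategy of the proof}

Let $\epsilon_{ab}$ be the antisymmetric symbol with $\epsilon_{12}=1$. For $k\ge2$, \eqref{ham} gives
\begin{equation}\label{ccr}
[P_1^a,P_k^b]=i\hbar\,\epsilon_{ab}\frac{2\pi\beta}N\chi_R(x_{1k}),\qquad [P_1^a,P_1^b]=-\sum_{k\ge2}[P_1^a,P_k^b].
\end{equation}
The force on the first particle is therefore
\begin{equation}\label{force}
\frac i\hbar[H,P_1]=\frac{\pi\beta}N\sum_{k\ge2}\big\{\chi_R(x_{1k}),(P_1-P_k)^\perp\big\}.
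\end{equation}
It has size $\beta\gg1$. Since it does no work and is odd under the exchange of two particles, it contributes only a small error to the derivative of $\cB$. The remaining terms are bounded by $\cB$, except for the shear stress $\langle w\cdot Sw\rangle_\Psi$, which is only of order $\sqrt\cB$.

To leading order, \eqref{force} rotates $w$ with angular velocity $2\pi\beta\rho$. The shear stress has zero mean under such rotations. It is therefore the time derivative of a corrector of size $\beta^{-1}$, up to terms quadratic in the deviation from the Fermi sea. The Pauli principle bounds these terms by $\cB$. The outcome is the following estimate, in which $\cB(t)=\cB(\Psi_t;\rho_t,u_t)$.

\begin{lemma}[Growth of the functional]\label{lem:growth}
Let Assumption \ref{ass} hold and let $\eps$ be small. Let $\Psi_0$ be normalized, with $\Psi_0=\one(H\le MN)\Psi_0$ and $\|P_1\Psi_0\|\le C$. Then, for a universal $m\ge 0$ and $0\le t\le T$,
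\[
\cB(t)\le\cB(0)+C\int_0^t\cB(s)\,\dd s+C(M^{-1}+M^m\eps).
\]
\end{lemma}

In Subsection \ref{sec:prelim} we associate a random classical phase space density with each wave function. Subsection \ref{sec:tail} excludes very dense configurations. Lemma \ref{lem:growth} is proved in Subsection \ref{sec:growth}, and the main results in Subsection \ref{sec:final}.

\subsection{Preliminary estimates}\label{sec:prelim}

Define
\[
\varrho_X=\frac1N\sum_k\chi_R(\cdot-x_k),\qquad D(X)=\|\varrho_X\|_{L^2},\qquad \ell=\frac\hbar{\tau^{2}}=\frac{\tau R}{1+\beta}.
\]

\begin{lemma}[Configurations]\label{lem:conf}
The function $D$ is bounded by $C/R$ and satisfies $|\nabla_jD|\le C$. It changes by at most $C$ when one particle is moved. Moreover,
\begin{equation}\label{dens}
\|\varrho_X\|_\infty\le\frac{CD(X)}R,\qquad \frac1{N^2}\#\{(j,k):|x_{jk}|\le4R\}\le CR^2D(X)^2 .
\end{equation}
If $Y=(y_1,\dots,y_N)$ satisfies $|x_k-y_k|\le2\ell$ for all $k$, then
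\begin{equation}\label{dA}
|A_j(X)-A_j(Y)|\le C\tau D(X).
\end{equation}
\end{lemma}

\begin{proof}
The first claims follow from $\|\chi_R\|_2\le C/R$, $\|\nabla\chi_R\|_2\le C/R^2$ and $NR^2\ge1$. By the Cauchy--Schwarz inequality,
\[
\frac1N\sum_k\frac1{(R+|x-x_k|)^2}\le C\int\frac{\varrho_X(z)\,\dd z}{(R+|x-z|)^2}\le\frac{CD(X)}R .
\]
This gives the first bound in \eqref{dens}. Together with the bound on $\nabla K_R$ and $\beta\ell/R\le\tau$, it gives \eqref{dA}. The left side of the second bound in \eqref{dens} is at most $\int_{|z-z'|\le6R}\varrho_X(z)\varrho_X(z')\,\dd z\,\dd z'$, to which we apply Young's inequality.
\end{proof}

Choose a real smooth function $\zeta$, supported in the open square of side $(1+\tau)\ell$ centered at $0$, such that
\[
\sum_{y\in\ell\mathbb Z^2}\zeta(x-y)^2=1,\qquad\hbar|\nabla\zeta|\le C\hbar/(\tau\ell)=C\tau .
\]
Let $\mathbb T_y$ be the translate of this square by $y$, with periodic boundary conditions. For $Y\in(\ell\mathbb Z^2)^N$ put $\zeta_Y(X)=\prod_j\zeta(x_j-y_j)$. Then
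\[
\cZ:L^2(\R^{2N})\to\bigoplus_YL^2(\mathbb T_{y_1}\times\dots\times\mathbb T_{y_N}),\qquad(\cZ\Phi)_Y=\zeta_Y\Phi,
\]
is an isometry. On its target space, the labels $y_j$ and the periodic momenta $k_j=-i\hbar\nabla_j$ commute. The $k_j$ take values in $\nu\mathbb Z^2$, where $\nu=2\pi\hbar/((1+\tau)\ell)\le2\pi\tau^2$. We define
\[
v_j=k_j+A_j(Y).
\]

For normalized $\Phi\in\mathfrak H$, the joint spectral measure in the state $\cZ\Phi$ turns the $(y_j,v_j)$ into exchangeable random variables. We denote the expectation by $\E$. By antisymmetry, the points $(y_j,k_j)$ are almost surely distinct. Since $K_R(0)=0$, we have $A_j(Y)=A_k(Y)$ whenever $y_j=y_k$. Hence \emph{the velocities of the particles with a given label $y$ are distinct points of one translate of $\nu\mathbb Z^2$}. This has two consequences. First, comparison with an integral gives
\begin{equation}\label{pauli}
\frac1N\sum_{j:\,y_j=y}\langle v_j\rangle^{-2}\le C\ell^2\log N,\qquad\frac1N\sum_{j:\,y_j=y}\langle v_j\rangle^{-4}\le C\ell^2 .
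\end{equation}
Second, the random phase space density
\[
f(x,v)=\sum_j\one\big(x-y_j\in[-\tfrac\ell2,\tfrac\ell2)^2\big)\,\one\big(v-v_j\in[-\tfrac\nu2,\tfrac\nu2)^2\big)
\]
satisfies $0\le f\le1$. Each of its $N$ cells has $\dd x\,\dd'v$-measure $N^{-1}(1+\tau)^{-2}$.

Let $U(\xi)=e^{i\xi\cdot P_1}$. This operator translates $x_1$ by $\hbar\xi$ and multiplies by a phase.

\begin{lemma}[Classical representation]\label{lem:rep}
For $\Phi\in H^1(\R^{2N})$ and almost every $X$,
\begin{equation}\label{ZP}
\sum_Y\big|(\cZ P_j\Phi-v_j\cZ\Phi)_Y(X)\big|^2\le C\tau^2(1+D(X))^2|\Phi(X)|^2 .
\end{equation}
For $\Phi\in L^2(\R^{2N})$,
\begin{equation}\label{ZU}
\|(\cZ U(\xi)-e^{i\xi\cdot v_1}\cZ)\Phi\|\le C\tau|\xi|\,\|(1+D)\Phi\| .
\end{equation}
For normalized $\Phi\in\mathfrak H\cap H^1$ and every quadratic symbol $q$,
\begin{gather}
\|D\Phi\|^2+\E|v_1|^2\le C_0(1+\|P_1\Phi\|^2),\label{LT}\\
\Big|\langle q\rangle_\Phi-\E\iint qf\Big|\le C_q\,\tau(1+\|P_1\Phi\|^2).\label{onebody}
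\end{gather}
\end{lemma}

\begin{proof}
We have
\[
(\cZ P_j\Phi-v_j\cZ\Phi)_Y=\big[(A_j(X)-A_j(Y))\zeta_Y+i\hbar\nabla_j\zeta_Y\big]\Phi .
\]
On the support of $\zeta_Y$, all $|x_k-y_k|$ are at most $2\ell$. Thus \eqref{ZP} follows from \eqref{dA} and $\sum_Y\hbar^2|\nabla_j\zeta_Y|^2\le C\tau^2$. To obtain \eqref{ZU} for $\Phi\in H^1$, differentiate $e^{i(1-s)\xi\cdot v_1}\cZ U(s\xi)\Phi$ in $s$. Then use \eqref{ZP} and the fact that $U(s\xi)$ moves only one particle. The general case follows by density.

Let $\rho_f=\int f\,\dd'v$, which depends only on $Y$. On $\supp\zeta_Y$ we have $\varrho_X\le CR^{-2}\one(|\cdot|\le2R)*\rho_f$, hence $D\le C\|\rho_f\|_2$. Since $0\le f\le1$, the bathtub principle gives $2\pi\rho_f^2\le\int|v|^2f\,\dd'v$. Therefore $\|D\Phi\|^2\le C(1+\E|v_1|^2)$. On the other hand, by \eqref{ZP},
\[
(\E|v_1|^2)^{1/2}\le\|P_1\Phi\|+C\tau(1+\|D\Phi\|).
\]
For small $\tau$ these two inequalities imply \eqref{LT}.

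Finally, \eqref{ZP} and \eqref{LT} allow us to replace $P_1$ by $v_1$ in $\langle q\rangle_\Phi$. We may also replace $x_1$ by $y_1$, and $N^{-1}\sum_jq(y_j,v_j)$ by $\iint qf$. As $\ell+\nu\le C\tau$, each step costs at most the right side of \eqref{onebody}.
\end{proof}

Given $(\rho,u)$, define the deviation from the Fermi sea and its energy density by
\[
g=f-\fF,\qquad\fe(x)=\int|\phi||g|\,\dd'v .
\]
Because $0\le f\le1$, we have $\phi g=|\phi||g|$. Since $\cB=\langle\phi\rangle_\Phi-\iint\phi\fF$, estimate \eqref{onebody} shows that
\begin{equation}\label{coercive}
\Big|\cB(\Phi;\rho,u)-\E\int\fe\,\dd x\Big|\le C\tau(1+\|P_1\Phi\|^2).
\end{equation}
This holds for all $\rho,u$ as in Proposition \ref{prop:data}. In particular, $\cB$ is nonnegative up to a small error.

\begin{lemma}[Deviation from the Fermi sea]\label{lem:bath}
For every $x$,
\[
\int|g|\,\dd'v\le C\fe^{1/2},\qquad\int|w||g|\,\dd'v\le C(\rho^{1/2}\fe^{1/2}+\fe^{3/4}).
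\]
\end{lemma}

\begin{proof}
The set $\{v:|\phi|<s\}$ has area at most $4\pi s$, and $|g|\le1$. Hence $\int|g|\,\dd'v\le Cs+\fe/s$, and we optimize in $s$. For the second bound, use $|w|\le\sqrt{4\pi\rho}+\sqrt{2|\phi|}$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Exclusion of dense configurations}\label{sec:tail}

The next lemma is an Agmon-type estimate.

\begin{lemma}\label{lem:tail}
Let $\Psi=\one(H\le MN)\Psi$ be normalized. There is a normalized $\Phi\in\mathfrak H\cap H^1$, supported in $\{D\le C\sqrt M\}$, such that
\[
\|\Psi-\Phi\|+\|P_1(\Psi-\Phi)\|\le CN^{-10}.
\]
\end{lemma}

\begin{proof}
Let $\Pi=\one(H\le MN)$, $D_0^2=C_0(2M+2)$ and $a_n=\|\one(D\ge D_0+n)\Pi\|$. Put $G=\min\{1,(D-D_0-n)_+\}$. This is a symmetric function with $|\nabla_1G|\le C\one(D\ge D_0+n)$. For normalized $\Psi\in\operatorname{Ran}\Pi$, estimate \eqref{LT} and the IMS formula give
\begin{align*}
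(2M+1)\|G\Psi\|^2\le\|P_1G\Psi\|^2&=\frac2N\Re\ps{G\Psi}{GH\Psi}+\hbar^2\big\||\nabla_1G|\Psi\big\|^2\\
&\le2M\|G\Pi\|^2+CN^{-1}a_n^2 .
\end{align*}
Taking the supremum over $\Psi$ yields $a_{n+1}^2\le\|G\Pi\|^2\le CN^{-1}a_n^2$. Thus $a_n^2\le(C/N)^n$. For $n=20$ we obtain $\|G\Psi\|^2+\|P_1G\Psi\|^2\le CMN^{-21}$. Take $\Phi$ to be the normalization of $(1-G)\Psi$.
\end{proof}

\subsection{Growth of the functional}\label{sec:growth}

Throughout this subsection the hypotheses of Lemma \ref{lem:growth} are in force. The state $\Psi=\Psi_t$ lies in every Sobolev space, which justifies the commutator computations below. Energy conservation gives $\|P_1\Psi\|\le C$.

At each fixed time, let $\Phi$ be given by Lemma \ref{lem:tail}. The symbols $f,g,\fe,\E$ refer to $\Phi$. The quadratic forms that we obtain for the time derivatives are bounded by $CM^mN^2(\|\cdot\|+\|P_1\cdot\|)^2$ on $\mathfrak H\cap H^1$. We may therefore replace $\Psi$ by $\Phi$ in them, at a cost $O_M(N^{-8})$.

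\begin{lemma}\label{lem:dB}
We have
\[
\frac{\dd}{\dd t}\cB=-\E\iint(\phi\dv u+w\cdot Sw)\,g+O_M(\eps).
\]
\end{lemma}

\begin{proof}
The quantity $\frac12\|P_1\Psi\|^2=N^{-1}\ps\Psi{H\Psi}$ is conserved. For the other terms in \eqref{B} we use \eqref{force} and
\[
\frac i\hbar[H,a(x_1)]=P_1\cdot\nabla a+\frac{i\hbar}2\Delta a .
\]
Together with $\frac{\dd}{\dd t}\int\rho^2=-\int\rho^2\dv u$, this gives
\[
\frac{\dd}{\dd t}\cB=\big\langle(\partial_t+v\cdot\nabla_x)\phi\big\rangle_\Psi-\pi\int\rho^2\dv u-\mathcal R+O(\hbar),
\]
where
\begin{align*}
\mathcal R&=\frac{2\pi\beta}N\sum_{k\ge2}\Re\ps\Psi{\chi_R(x_{1k})\,u(x_1)\cdot(P_1-P_k)^\perp\Psi}\\
&=\frac{2\pi\beta}N\sum_{k\ge2}\Re\ps\Psi{\chi_R(x_{1k})\,(u(x_1)-u(x_k))\cdot P_1^\perp\Psi}.
\end{align*}
In the first line, the ordering in the anticommutator does not matter, because $[P_1-P_k,\chi_R(x_{1k})]$ is a purely imaginary function. In the second line we exchanged particles $1$ and $k$.

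Now replace $\Psi$ by $\Phi$. By \eqref{dens} and \eqref{LT},
\[
\|\varrho_X(x_1)\Phi\|^2\le C\sqrt MR^{-1}\ps\Phi{\varrho_X(x_1)\Phi}\le C\sqrt MR^{-1}\|D\Phi\|^2\lesssim R^{-1}.
\]
Since $|u(x_1)-u(x_k)|\le CR$ on the support of $\chi_R(x_{1k})$, it follows that $\mathcal R=O_M(\beta R^{1/2})$.

The Euler equations imply
\[
(\partial_t+v\cdot\nabla_x)\phi=-w\cdot(w\cdot\nabla)u+2\pi\rho\dv u=-\phi\dv u-w\cdot Sw ,
\]
which is a quadratic symbol. We conclude by \eqref{onebody}, using $\int\phi\fF\dd'v=-\pi\rho^2$ and $\int w\cdot Sw\,\fF\dd'v=0$.
\end{proof}

We now construct the corrector. Let $h$ be a real radial function with $\hat h\in C_c^\infty(\R^2)$ and $h(z)=1$ for $|z|^2=4\pi$. Let $0\le\vartheta\le1$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
\[
\psi(t,x,v)=-\frac{\vartheta(M\rho)}{4\pi\rho}\,(w\cdot Sw^\perp)\,h(w/\sqrt\rho).
\]
Since $S$ is symmetric and traceless, $w^\perp\cdot\nabla_v(w\cdot Sw^\perp)=-2w\cdot Sw$. Therefore
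\begin{equation}\label{homological}
2\pi\rho\,w^\perp\cdot\nabla_v\psi=\vartheta(M\rho)\,h(w/\sqrt\rho)\,w\cdot Sw .
\end{equation}
By scaling, the following bounds hold with $C$ independent of $M$:
\begin{equation}\label{psibounds}
|w^\perp\cdot\nabla_v\psi|\le C,\qquad|\nabla_v\psi|\le C\rho^{-1/2},\qquad\int|\nabla_v\psi|\,\dd'v\le C\rho^{1/2}.
\end{equation}

Write $\psi=\int\theta(t,x,\xi)e^{i\xi\cdot v}\dd\xi$. The function $\theta$ is supported in $\{\rho\ge1/M,\ |\xi|\le C\sqrt M\}$, and each of its derivatives is $O_M(1)$. The corrector is
\[
\cC(t)=\Re\int\ps{\Psi_t}{\theta(t,x_1,\xi)U(\xi)\Psi_t}\,\dd\xi=O_M(1).
\]
To differentiate it, let $\chi^\xi(x)=\int_0^1\chi_R(x+s\hbar\xi)\,\dd s$. Differentiating $U(s\xi)P_jU(s\xi)^*$ in $s$ and using \eqref{ccr}, we obtain the exact identity
\begin{equation}\label{shift}
U(\xi)P_jU(\xi)^*=P_j+b_j(\xi),
\end{equation}
where
\[
b_k(\xi)=-\frac{2\pi\hbar\beta}N\,\xi^\perp\chi^\xi(x_{1k})\quad(k\ge2),\qquad b_1=-\sum_{k\ge2}b_k .
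\]
By \eqref{dens},
\begin{equation}\label{b1}
|b_1(\xi)|\le C\hbar\beta|\xi|D/R\le C\tau^3|\xi|D .
\end{equation}

The derivative of $\cC$ contains two-body terms, and the error in \eqref{ZU} is too large to treat them directly. The next lemma gains a factor $\langle v_1\rangle^{-1}$, which makes \eqref{pauli} available.

\begin{lemma}[Two-body terms]\label{lem:two}
Let $\Theta(x_1,x_2,\xi)$ be smooth and supported in $\{|x_{12}|\le2R,\ |\xi|\le C\sqrt M\}$. Assume that $|\nabla_x^a\nabla_\xi^b\Theta|\lesssim R^{-2-a}$ for $a,b\le1$. Put
\[
\cT=\int\Theta(x_1,x_2,\xi)U(\xi)\,\dd\xi,\qquad\sigma=\int\Theta(y_1,y_2,\xi)e^{i\xi\cdot v_1}\dd\xi .
\]
Then $\ps{P_j\Phi}{\cT\Phi}=\E[v_j\sigma]+O_M(\tau\sqrt{\log N})$ for $j=1,2$.
\end{lemma}

\begin{proof}
Let $\Phi'=\one(|x_{12}|\le4R)\Phi$. By \eqref{dens} and \eqref{LT}, $\|\Phi'\|\le CR$. The support conditions give $\cT\Phi=\cT\Phi'$ and $\sigma\cZ\Phi=\sigma\cZ\Phi'$. In particular, $\|\cT\Phi\|\lesssim R^{-1}$. Both $\Phi$ and $\cT\Phi$ are supported in $\{D\le C\sqrt M\}$.

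Let $\Xi=\cZ\cT\Phi-\sigma\cZ\Phi$. Replacing $(x_1,x_2)$ by $(y_1,y_2)$ changes $\Theta$ by $O_M(\ell R^{-3})$. With \eqref{ZU} and $\ell\le\tau R$, this gives
\begin{equation}\label{Xi}
\|\Xi\|\lesssim\tau R^{-2}\|\Phi'\|\lesssim\tau R^{-1}.
\end{equation}

We claim that $v_1\Xi$ obeys the same bound. Duhamel's formula and \eqref{shift} give
\[
-i\nabla_\xi U(\xi)=\Big(P_1+\int_0^1b_1(s\xi)\,\dd s\Big)U(\xi).
\]
Commute $P_1$ through $\Theta$, insert this identity, and integrate by parts in $\xi$. By \eqref{b1} and $\hbar/R\le\tau$,
\[
\|P_1\cT\Phi-\cT'\Phi\|\lesssim\tau R^{-1},\qquad\cT'=\int i\nabla_\xi\Theta\;U(\xi)\,\dd\xi .
\]
The symbol associated with $\cT'$ is $v_1\sigma$, and the proof of \eqref{Xi} applies to $\cT'$. Moreover, $\|v_1\cZ\cT\Phi-\cZ P_1\cT\Phi\|\lesssim\tau R^{-1}$ by \eqref{ZP}. These three estimates prove the claim. Hence
\begin{equation}\label{Xi2}
\|\langle v_1\rangle\Xi\|\lesssim\tau R^{-1}.
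\end{equation}

Let $\omega=\one(|y_1-y_2|\le3R)$, so that $\cZ\cT\Phi=\omega\cZ\cT\Phi$ and $\Xi=\omega\Xi$. Since \eqref{ZP} holds pointwise,
\[
\|\omega(\cZ P_j-v_j\cZ)\Phi\|\lesssim\tau\|\Phi'\|\lesssim\tau R .
\]
As $\cZ$ is an isometry, it follows that
\[
\ps{P_j\Phi}{\cT\Phi}=\E[v_j\sigma]+\ps{v_j\cZ\Phi}{\Xi}+O_M(\tau).
\]
By \eqref{Xi2},
\[
|\ps{v_j\cZ\Phi}{\Xi}|\lesssim\tau R^{-1}\big(\E[\omega\langle v_1\rangle^{-2}|v_j|^2]\big)^{1/2}.
\]
For $j=1$ the expectation is at most $\E\omega\le\|\Phi'\|^2\le CR^2$. For $j=2$, use exchangeability to average over the first particle. Then apply \eqref{pauli} to the at most $CR^2/\ell^2$ labels within distance $3R$ of $y_2$. This bounds the expectation by $CR^2\log N\;\E|v_2|^2\le CR^2\log N$.
\end{proof}

\begin{lemma}\label{lem:dC}
Let $r=\int g\,\dd'v$ and $J=\int wg\,\dd'v$. Then
\[
\frac1\beta\frac{\dd}{\dd t}\cC=2\pi\,\E\iint\nabla_v\psi\cdot\big(\rho w+(\chi_R*r)w-\chi_R*J\big)^\perp g+O_M(\eps).
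\]
\end{lemma}

\begin{proof}
The terms containing $\partial_t\theta$ and $\frac i\hbar[H,\theta]$ contribute $O_M(1)$ to $\frac{\dd}{\dd t}\cC$, because $\|P_1\Psi\|\le C$. From \eqref{shift},
\[
[H,U]=(H-UHU^*)U=-\frac12\sum_j(P_j\cdot b_jU+b_jU\cdot P_j).
\]
Explicitly,
\[
\frac i\hbar[H,U]=-\frac{i\pi\beta}N\sum_{k\ge2}\big\{\xi^\perp\cdot(P_1-P_k),\ \chi^\xi(x_{1k})U\big\}.
\]
Multiply this from the left by $\theta$. In the first half of the anticommutator, move $P_1$ to the left of $\theta$. By \eqref{dens} and \eqref{LT}, this costs $O_M(\hbar\beta/R)$. Using the symmetry in $k$, and passing to $\Phi$, we find
\[
\frac1\beta\frac{\dd}{\dd t}\cC=\pi\frac{N-1}N\Re\Big[\ps{(P_1-P_2)\Phi}{\cT\Phi}+\ps{\cT^*\Phi}{(P_1-P_2)\Phi}\Big]+O_M(\eps).
\]
Here $\cT$ is the vector-valued operator of Lemma \ref{lem:two} with
\[
\Theta(x_1,x_2,\xi)=-i\xi^\perp\theta(x_1,\xi)\chi^\xi(x_{12}).
\]
Its componentwise adjoint $\cT^*$ has the same form, with $\Theta$ replaced by $\overline{\Theta(x_1+\hbar\xi,x_2,-\xi)}$. Lemma \ref{lem:two} applies to both.

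Since $\psi$ is real, $\overline{\theta(x,-\xi)}=\theta(x,\xi)$. Thus both functions agree with $-i\xi^\perp\theta(x_1,\xi)\chi_R(x_{12})$ up to $O_M(\hbar R^{-3})$, and so do their first five $\xi$-derivatives. Both symbols are therefore equal to
\[
-\chi_R(y_1-y_2)\,(\nabla_v\psi)^\perp(y_1,v_1)+O_M\big(\tau R^{-2}\one(|y_1-y_2|\le2R)\langle v_1\rangle^{-5}\big).
\]
Set $F(x,v;x',v')=\chi_R(x-x')\nabla_v\psi(x,v)\cdot(v-v')^\perp$, which vanishes on the diagonal. We obtain
\begin{align*}
\frac1\beta\frac{\dd}{\dd t}\cC&=\frac{2\pi}{N^2}\,\E\sum_{j,k}F(y_j,v_j;y_k,v_k)+O_M(\eps)\\
&=2\pi\,\E\iint\!\iint F(x,v;x',v')f(x,v)f(x',v')+O_M(\eps).
\end{align*}
Indeed, the remainder in the symbols, the variation of $F$ on a product of two cells, and the factor $(1+\tau)^4$ each contribute at most
\[
\frac{CM^m\tau}{N^2R^2}\,\E\sum_{j,k}\one(|y_j-y_k|\le2R)\langle v_j\rangle^{-4}\langle v_k\rangle\lesssim\tau ,
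\]
by \eqref{pauli} and \eqref{LT}.

Now split $f(x',v')=\fF(x',v')+g(x',v')$. Since $\rho$ and $u$ are Lipschitz,
\begin{align*}
\int\chi_R(x-x')(v-v')f(x',v')\,\dd x'\dd'v'={}&\rho w+(\chi_R*r)w-\chi_R*J\\
&+O\Big(R\langle v\rangle+R\,\chi_R*\!\int|g|\,\dd'v'\Big).
\end{align*}
The last term contributes $O_M(R)$. To see this, note that $\psi$ has compact support in $x$, that $\int\langle v\rangle|\nabla_v\psi|\,\dd'v\le C$, and that $f\le1$ and $\iint|g|\le2$.

Finally, the remaining factor $f(x,v)$ may be replaced by $g(x,v)$. Indeed, $\int w^\perp\cdot\nabla_v\psi\,\fF\dd'v=0$ by rotation invariance, and $\int\nabla_v\psi\,\fF\dd'v=0$ because $\psi$ is even in $w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Add the identities of Lemmas \ref{lem:dB} and \ref{lem:dC}, and use \eqref{homological}. This gives
\[
\frac{\dd}{\dd t}\big(\cB+\beta^{-1}\cC\big)=\E[\,\mathrm I+\mathrm{II}+\mathrm{III}+\mathrm{IV}\,]+O_M(\eps),
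\]
where
\begin{align*}
\mathrm I&=-\iint(\dv u)\,\phi g,&
\mathrm{II}&=-\iint\big(1-\vartheta(M\rho)h(w/\sqrt\rho)\big)(w\cdot Sw)\,g,\\
\mathrm{III}&=2\pi\iint(\chi_R*r)(w^\perp\cdot\nabla_v\psi)\,g,&
\mathrm{IV}&=-2\pi\iint(\chi_R*J)^\perp\cdot\nabla_v\psi\;g .
\end{align*}
We bound these terms for each realization of $f$, with constants independent of $M$. Clearly $|\mathrm I|\le C\int\fe$.

\smallskip
\noindent\textbf{Term II.} The function $h$ is smooth, bounded and equal to $1$ on the circle $|z|^2=4\pi$. Hence $|z|^2|1-h(z)|\le C\big||z|^2-4\pi\big|$, that is,
\[
|w|^2|1-h(w/\sqrt\rho)|\le C|\phi| .
\]
Where $\vartheta(M\rho)\ne1$ we have $\rho\le2/M$, and thus $|w|^2\le2|\phi|+8\pi/M$. Writing $1-\vartheta h=(1-\vartheta)+\vartheta(1-h)$, we get $|\mathrm{II}|\le C\int\fe+C/M$.

\smallskip
\noindent\textbf{Term III.} By \eqref{psibounds}, Lemma \ref{lem:bath} and Young's inequality,
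\[
|\mathrm{III}|\le C\int(\chi_R*\fe^{1/2})\,\fe^{1/2}\le C\int\fe .
\]

\smallskip
\noindent\textbf{Term IV.} Let $\Lambda(x)=|\int\nabla_v\psi\;g\,\dd'v|$. By \eqref{psibounds}, Lemma \ref{lem:bath} and $|g|\le1$,
\[
\Lambda\le C\min\{\rho^{-1/2}\fe^{1/2},\ \rho^{1/2}\}\le C\fe^{1/4}.
\]
If $\Lambda(x)\ne0$, then $\rho(x)\ge1/M\ge\eps$. Since $R\le\eps^4$, this implies $\rho(x')\le2\rho(x)$ for $|x-x'|\le R$. At such points Lemma \ref{lem:bath} gives
\[
|\chi_R*J|\le C\rho^{1/2}\chi_R*\fe^{1/2}+C\chi_R*\fe^{3/4}.
\]
By the inequalities of H\"older and Young,
\[
|\mathrm{IV}|\le C\int(\chi_R*\fe^{1/2})\,\fe^{1/2}+C\int(\chi_R*\fe^{3/4})\,\fe^{1/4}\le C\int\fe .
\]

\smallskip
By \eqref{coercive}, $\E\int\fe\le\cB(t)+C\tau$. We conclude that
\[
\frac{\dd}{\dd t}\big(\cB+\beta^{-1}\cC\big)\le C\cB+CM^{-1}+CM^m\eps .
\]
Integrating in time and using $\beta^{-1}\cC=O_M(\eps)$ proves the lemma.
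\end{proof}

\subsection{Proof of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M=\eps^{-1/(m+1)}$, with $m$ from Lemma \ref{lem:growth}. The bound $\cB(0)\le1$ implies $\ps{\Psi_0}{H\Psi_0}\le CN$. Let $\Psi_0'$ be the normalization of $\one(H\le MN)\Psi_0$, and let $\cB'(t)$ be the functional along its evolution $\Psi_t'$. Then
\[
\|\Psi_t-\Psi_t'\|\le CM^{-1/2},\qquad\ps{\Psi_0'}{H\Psi_0'}\le\ps{\Psi_0}{H\Psi_0}.
\]

The functional is the sum of $N^{-1}\ps\Psi{H\Psi}$ and the expectation of a symmetric operator $L_t$, where $\|L_t\Psi\|\le C(\|\Psi\|+\|P_1\Psi\|)$. The expectations of $L_t$ in $\Psi_t$ and $\Psi_t'$ thus differ by at most $CM^{-1/2}$. Consequently,
\[
\cB'(0)\le b+CM^{-1/2},\qquad\cB(t)-\cB'(t)=\cB(0)-\cB'(0)+O(M^{-1/2}).
\]
Lemma \ref{lem:growth} and Gr\"onwall's inequality give $\cB'(t)\le C(b+M^{-1/2})$. By \eqref{coercive}, both $\cB'(0)$ and $\cB(t)$ are at least $-C\tau$. Hence $|\cB(t)|\le C(b+M^{-1/2})$, which is the claim with $c=1/(2m+2)$.
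\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $f$ now be associated with $\Psi_t$ itself. By \eqref{onebody}, \eqref{ZU} and \eqref{LT}, the two expectations equal $\E\iint qf$ and $\E\iint ae^{i\xi\cdot v}f$ up to $O(\tau)$. It remains to bound $\E\iint\langle v\rangle^2|g|$.

We have $\iint g\le0$, and the negative part $g_-$ vanishes for $x\notin\supp\rho_t$. Lemma \ref{lem:bath} therefore gives
\[
\iint|g|\le2\iint g_-\le C\int_{\supp\rho_t}\fe^{1/2}\le C\Big(\int\fe\Big)^{1/2}.
\]
Since $\langle v\rangle^2\le C(1+|\phi|)$, the claim follows from \eqref{coercive} and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
The Thomas--Fermi minimizer is $\rho_*=(\mu-V)_+/(2\pi)$, with $\mu$ fixed by $\int\rho_*=1$. It is Lipschitz and compactly supported, and $E^{\rm TF}=\mu-\pi\int\rho_*^2$. For normalized $\Psi$ in the form domain,
\[
\frac1N\Big\langle\Psi,\Big(H+\sum_jV(x_j)\Big)\Psi\Big\rangle=E^{\rm TF}+\cB(\Psi;\rho_*,0)+\ps\Psi{(V(x_1)-\mu)_+\Psi}.
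\]
The state from Proposition \ref{prop:data} gives the upper bound. For the lower bound we may then assume $\|P_1\Psi\|\le C$, and apply \eqref{coercive}.
\end{proof}

\appendix
\section{Construction of initial data}

\begin{proof}[Proof of Proposition \ref{prop:data}]
For $y\in\ell\mathbb Z^2$, let $Q_y$ be the square of side $\ell$ centered at $y$. Round the numbers $N\int_{Q_y}\rho_0$ up or down to integers $n_y$ with sum $N$. At most $C\ell^{-2}$ of them are nonzero. Since $(N\ell^2)^{-1}=\tau^4$, the numbers $\bar\rho_y=n_y/(N\ell^2)$ satisfy $|\bar\rho_y-\rho_0|\le C\tau$ on $Q_y$. Put
\[
a_y=\frac\beta N\sum_{y'}n_{y'}K_R(y-y').
\]
Let $\varphi_{y,n}$ be the Dirichlet eigenfunctions of $-\Delta$ on $Q_y$, extended by zero. Counting lattice points shows that the eigenvalues satisfy $\lambda_n\le(4\pi n+C\sqrt n)/\ell^2$. Let $\Psi_0$ be the Slater determinant of the $N$ orthonormal functions
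\[
e^{i(u_0(y)-a_y)\cdot x/\hbar}\varphi_{y,n}(x),\qquad1\le n\le n_y .
\]

Wherever $\Psi_0\neq0$, each square $Q_y$ contains exactly $n_y$ particles. This proves the statement about the support. It also gives $\varrho_X\le C$, and hence $D\le C$. By \eqref{dA}, $|A_1(X)-a_y|\le C\tau$ when $x_1\in Q_y$. Therefore
\[
\|(P_1-u_0(x_1))\Psi_0\|\le\Big(\frac{\hbar^2}N\sum_y\sum_{n\le n_y}\lambda_n\Big)^{1/2}+C\tau .
\]
The eigenvalue bound yields
\[
\frac{\hbar^2}N\sum_y\sum_{n\le n_y}\lambda_n\le\ell^2\sum_y\big(2\pi\bar\rho_y^2+C\tau^2\bar\rho_y^{3/2}\big)\le2\pi\int\rho_0^2+C\tau .
\]
Finally, $\ps{\Psi_0}{\rho_0(x_1)\Psi_0}=\int\rho_0^2+O(\tau)$. Inserting these estimates into \eqref{B} gives $\cB(\Psi_0;\rho_0,u_0)\le C\tau$.
\end{proof}

\end{document}
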